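# Recognizing holographic algorithms and the Boolean Holant dichotomy in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Guo and Williams showed how to decide in polynomial time whether Boolean signatures, given as truth tables or in symmetric notation, can be holographically transformed into affine or product-type signatures. We prove that the entire tractability criterion of the full complex Boolean Holant dichotomy is decidable in polynomial time. This holds even for signatures given as tree tensor networks, which can be exponentially smaller than truth tables. For such inputs we also find holographic transformations over every fixed finite domain. On the Boolean domain we find them in nearly linear time from truth tables, and in randomized polynomial time from black boxes. Two hardness results limit further extensions.

## 1. Introduction

A *signature* of arity $n\ge1$ on a domain $D$ of size $q$ is a function $f:D^n\to\mathbb C$. For a $q\times q$ matrix $M$, write $Mf=M^{\otimes n}f$.

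Let $\mathscr C$ be a class of signatures and let $\mathcal G,\mathcal F$ be finite sets of signatures. A *$\mathscr C$-transformation* of $(\mathcal G\mid\mathcal F)$ is a matrix $T\in\mathrm{GL}_q(\mathbb C)$ such that
$$T^{\mathsf T}g\in\mathscr C\quad(g\in\mathcal G),\qquad T^{-1}f\in\mathscr C\quad(f\in\mathcal F).$$
By Valiant's theorem [17], it turns $\mathrm{Holant}(\mathcal G\mid\mathcal F)$ into an equivalent problem with all signatures in $\mathscr C$. The set $\mathcal F$ is *$\mathscr C$-transformable* if $(\{=_2\}\mid\mathcal F)$ has a $\mathscr C$-transformation.

The relevant Boolean classes are the affine signatures $\mathscr A$, the product-type signatures $\mathscr P$, the local-affine signatures $\mathscr L$ and the matchgate signatures $\mathscr M$. Section 2 defines them, along with versions $\mathscr A_D,\mathscr P_D$ on larger domains.

### Previous results

- Cai, Guo and Williams [1] decide Boolean $\mathscr A$- and $\mathscr P$-transformability in time polynomial in the truth-table length $N$. Their affine algorithm enumerates $O(nN^{16})$ candidate matrices. For symmetric signatures they achieve time polynomial in the arity, and deduce that the symmetric Holant dichotomy [2] is decidable in polynomial time.
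- Cai and Lu [4] find matchgate transformations for symmetric signatures in polynomial time.
- Liu, Meng and Wang [11] recently proved the full dichotomy. For every finite set $\mathcal F$ of algebraic complex Boolean signatures, $\mathrm{Holant}(\mathcal F)$ is in FP if a predicate $\mathsf{Tract}(\mathcal F)$ holds, and is #P-hard otherwise. The predicate is the seven-case condition of Meng, Wang, Xia and Zheng [13]. Liu and Meng [10] proved that it is decidable.

To my knowledge, no polynomial bound for deciding $\mathsf{Tract}$ was known, even for truth tables. The main theorem of [1] covers two of its seven cases. Two other cases quantify over all pairings of the variables, of which there are $(n-1)!!=N^{\Theta(\log\log N)}$.

### Input conventions

All input numbers lie in one number field $K=\mathbb Q(\theta)\subset\mathbb C$ and are written as polynomials in $\theta$. The field is part of the input, given by the minimal polynomial of $\theta$ and an isolating rectangle. In [1] its degree is fixed. We make no claim for numbers given by unrelated minimal polynomials, which may generate a field of exponential degree. After an extension of degree at most four, we assume $\alpha=e^{\pi\mathrm i/4}\in K$. Time means bit complexity.

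A *tree representation*, or tree tensor network, of $f:D^n\to K$ consists of:

- a rooted binary tree whose leaves are the $n$ variables, in any order;
- a dimension $r_v$ at each node $v$, equal to $1$ at the root;
- a map $D\to K^{r_v}$ at each leaf $v$;
- a bilinear map $K^{r_u}\times K^{r_{u'}}\to K^{r_v}$ at each node $v$ with children $u,u'$.

All maps are written out in full. Evaluating from the leaves to the root gives $f(x)$. The *width* is $\max_v r_v$. Different signatures may use different trees.

Matrix product states and ordered binary decision diagrams are special cases. Truth tables, lists of nonzero entries and symmetric signatures convert to tree representations in polynomial time (Section 3).

### New results

**Theorem 1.** Fix $D$. Let $\mathscr C$ be $\mathscr A_D$ or $\mathscr P_D$, or, when $D=\{0,1\}$, one of $\mathscr L,\mathscr M$. Given tree representations of $\mathcal G$ and $\mathcal F$, one can do the following in deterministic polynomial time:

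- compute polynomials whose common zeros in $\mathrm{GL}_q(\mathbb C)$ are exactly the $\mathscr C$-transformations of $(\mathcal G\mid\mathcal F)$;
- decide whether a $\mathscr C$-transformation exists, and find one if so.

**Theorem 2.** Given tree representations of a finite set $\mathcal F$ of Boolean signatures, $\mathsf{Tract}(\mathcal F)$ is decidable in deterministic polynomial time.

For the next theorem, $n$ is the largest arity. The parameter $\tau$ bounds the bit length of the description of $K$, and that of each entry when each signature is written over a common denominator.

**Theorem 3.** Let $\mathscr C\in\{\mathscr A,\mathscr P,\mathscr L\}$. One can decide whether $(\mathcal G\mid\mathcal F)$ has a $\mathscr C$-transformation, and find one, within the following bounds.

**(a)** From truth tables with $N$ entries in total: deterministic time $N\cdot(n\tau)^{O(1)}$. Here $n\le\log_2N$.

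**(b)** From $\tau$ and oracles that evaluate the forms $\sum_x f(x)\prod_i u_i(x_i)$ at vectors $u_i\in\mathbb Z^2$: randomized time polynomial in $n,\tau,|\mathcal F|+|\mathcal G|$ and $s$, with error probability at most $2^{-s}$.

**Theorem 4.**

**(a)** If $D=\mathbb Z_2^m$ is part of the input, then $\mathscr A_D$-transformability is NP-hard, even for 0/1 truth tables of arity at most three.

**(b)** Deciding $\mathsf{Tract}$ is coNP-hard if a signature may be given as a sum of three constant-width representations on different trees.

Theorem 1 contains both main theorems of [1]. Theorem 2 extends their decidability corollary to all Boolean Holant problems, and improves the decidability in [10, 11] to polynomial time. By Theorem 4, unless P = NP, the domain in Theorem 1 cannot be made part of the input, and Theorem 2 does not extend to multilinear formulas.

### Method

We describe each class by identities of bounded degree. After an unknown matrix is substituted, there are exponentially many equations, but they span a space of polynomial dimension. We either compute this span along the tree or generate violated equations one at a time.

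The span computation adapts zero tests for weighted tree automata and branching programs [15, 16]. Taking several copies of a matrix product state to detect stabilizer structure appears in [9]. Identity (A2) below is the usual third-difference test for quadratic phases, and (P) is a weighted form of invariance under the ternary discriminator [14].

We use one algorithm from computational algebra.

**Fact 5.** Fix $d$. Given densely encoded polynomials in $K[t_1,\dots,t_d]$, one can decide in polynomial time whether they have a common complex zero. If they do, one can compute a number field $L\supseteq K$ and a zero in $L^d$.

Indeed, cylindrical algebraic decomposition [6] runs in polynomial time in fixed dimension and returns exact algebraic sample points. Apply it to real and imaginary parts, with $\theta$ as an additional unknown.

## 2. The classes and their identities

All our classes contain the zero signatures. Write $S=\operatorname{supp}f$.

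**Affine signatures.** Let $D$ be an abelian group. A nonzero $f$ belongs to $\mathscr A_D$ if $S$ is a coset of a subgroup $H\le D^n$ and, for all $u,v\in H$, the second difference
$$\beta(u,v)=\frac{f(x)f(x+u+v)}{f(x+u)f(x+v)}$$
is independent of $x\in S$. In that case $\beta$ is multiplicative in each argument.

For $D=\mathbb Z_2$, take $o\in S$ and a basis $v_1,\dots,v_r$ of $H$. The condition is then equivalent to
$$f\Big(o+\sum_j y_jv_j\Big)=f(o)\prod_j c_j^{y_j}\prod_{j<k}b_{jk}^{y_jy_k}\quad(y\in\{0,1\}^r),\qquad c_j^4=b_{jk}^2=1. \tag{1}$$
This is the usual normal form of the class $\mathscr A$.

**Product-type signatures.** The class $\mathscr P_D$ consists of pointwise products of unary functions and constraints $[x_j=\rho(x_i)]$, where each $\rho$ is a permutation of $D$. On $\{0,1\}$ this is $\mathscr P$.

**Local-affine signatures** [5]. Put $f^\sigma(x)=\alpha^{\sum_i\sigma_ix_i}f(x)$. Then $f\in\mathscr L$ if $f^\sigma\in\mathscr A$ for every $\sigma\in S$.

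**Matchgate signatures.** The class $\mathscr M$ consists of the signatures of planar matchgates. By Cai and Gorenstein [3], $f\in\mathscr M$ if and only if, for all $a,b$,
$$\sum_{p=1}^n[a_p\ne b_p]\Big(\prod_{i<p}(-1)^{a_i+b_i}\Big)f(a\oplus e_p)f(b\oplus e_p)=0. \tag{M}$$

**Lemma 6.** We have $f\in\mathscr A_D$ if and only if, for all $a,b,c,d\in D^n$,
$$f(a)f(b)f(c)\big[f(b+c-a)^{2q}-f(a)^{2q}\big]=0, \tag{A1}$$
$$\begin{aligned}f(a)f(b)f(c)f(d)\big[&f(a)f(b+c-a)f(b+d-a)f(c+d-a)\\&-f(b)f(c)f(d)f(b+c+d-2a)\big]=0.\end{aligned}\tag{A2}$$

*Proof.* Assume $f\ne0$. Identity (A1) makes $S$ closed under $b+c-a$, so $S$ is a coset. When $S$ is a coset, (A2) says that the second difference in directions $b-a,c-a$ is the same at $a$ and at $d$.

It remains to prove (A1) for $f\in\mathscr A_D$. For $x\in S$ and $u\in H$, put $\gamma=f(x+u)/f(x)$. Induction gives
$$f(x+ju)=f(x)\gamma^j\beta(u,u)^{j(j-1)/2}.$$
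Since $qu=0$ and $\beta(u,u)^q=1$, taking $j=2q$ gives $\gamma^{2q}=1$. ∎

Consequently $\mathscr L$ is defined by two identities, which we call (L): write (A1) and (A2) for $f^\sigma$ and multiply them by $f(\sigma)$.

For $B\subseteq[n]$, let $a_Bb$ be the string that equals $a$ on $B$ and $b$ elsewhere. Call $B$ a *factor set* of $f\neq0$ if $f$ is a function of the variables in $B$ times a function of the others. For any $b\in S$, this holds exactly when
$$R_{B,b}(a):=f(b_Ba)f(a_Bb)-f(a)f(b)$$
vanishes for all $a$.

Write $f$ as a tensor product of irreducible factors, and call their variable sets *blocks*. The factor sets are exactly the unions of blocks. Indeed, if a factor set split a block, then fixing the variables outside that block to their values in $b$ would split its factor.

**Lemma 7.** We have $f\in\mathscr P_D$ if and only if, for all $a,b,c$,
$$f(a)f(b)f(c)\,R_{B,b}(a)=0,\qquad\text{where }B=\{i:b_i=c_i\}. \tag{P}$$
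Moreover, from $b,c\in S$ and any $a$ with $R_{B,b}(a)\neq0$, one can construct a violation of (P).

*Proof.* Put $u=b_Ba$ and $v=a_Bb$.

Suppose $f\in\mathscr P_D$ and $a,b,c\in S$. The letters $u_i,v_i$ are computed from $(a_i,b_i,c_i)$ by rules that commute with all permutations of $D$. So $u,v$ satisfy the permutation constraints of $f$. Also $\{u_i,v_i\}=\{a_i,b_i\}$ as multisets, so the unary factors give $f(u)f(v)=f(a)f(b)$.

Next let $b,c\in S$ and $R_{B,b}(a)\ne0$. If $a\in S$, then $(a,b,c)$ violates (P). Otherwise $u,v\in S$. The strings $u$ and $b$ agree exactly on $B'=B\cup\{i:a_i=b_i\}$, and $v_{B'}u=a$. Hence $R_{B',u}(v)=-f(v)f(u)\ne0$, so $(v,u,b)$ violates (P).

Finally, suppose $f\ne0$ satisfies (P). By the preceding paragraph, the agreement set of any two support strings is a factor set. Thus distinct support strings of an irreducible factor differ in every coordinate. On the support of that factor, each variable is an injective function of the first, and this function extends to a permutation of $D$. The value of the factor there depends only on its first variable. Hence $f\in\mathscr P_D$. ∎

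All these identities have a common form. Write their $k$ free strings as the rows of an array $\xi$, with columns $\xi_i\in D^k$. The left side is then
$$E_f(\xi)=\sum_{j=1}^{J}\ \prod_{i=1}^n w_{ji}(\xi_i)\ \prod_{l=1}^{e}f\big(\phi_{jl1}(\xi_1),\dots,\phi_{jln}(\xi_n)\big), \tag{2}$$
with explicit maps $w_{ji}:D^k\to\mathbb Q(\alpha)$ and $\phi_{jli}:D^k\to D$. For fixed $D$, the numbers $k,e$ are constants, and $J\le\max(2,n)$.

## 3. Proof of Theorem 1

The following constructions work on any prescribed tree.

1. A product $\prod_iw_i(x_i)$ has width one.
2. Pointwise sums add widths, using direct sums. Pointwise products multiply widths, using tensor products.
3. Substituting $x_i=\phi_i(\xi_i)$, or applying a matrix to each variable, changes only the leaves.
4. Any function of $\sum_i\psi_i(x_i)$, with each $\psi_i$ 0/1-valued, has width at most $n+1$. Each node stores the unit vector indexed by its partial sum.

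By 1 and 2, a signature with $s$ nonzero entries has width at most $s$. By 4, a symmetric Boolean signature has width at most $n+1$. Counting every letter gives width at most $(n+1)^q$ for symmetric signatures on general $D$.

**Lemma 8.** Fix $d$ and $\delta$. Let $\Phi$ have a tree representation whose bilinear maps are over $K$ and whose leaf entries lie in $K[t_1,\dots,t_d]$ and have degree at most $\delta$. In polynomial time one can find strings whose values under $\Phi$ form a $K$-basis of the span of all values of $\Phi$.

*Proof.* Let $V_v$ be the $K$-span of the vectors computed at node $v$, over all assignments to the leaves below it. Their entries have degree at most $\delta n$, so
$$\dim V_v\le r_v\binom{\delta n+d}{d}.$$

Working upward, we keep assignments whose vectors form a basis of $V_v$. At a leaf, try all letters. At an internal node, combine each assignment kept at one child with each assignment kept at the other. By bilinearity, the resulting vectors span $V_v$. Use Gaussian elimination to select a basis from among them.

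Every retained vector is an actual value of a subtree. Its coefficients are sums of at most exponentially many products of at most $2n-1$ input numbers. They therefore have polynomial bit length, and each elimination takes polynomial time. ∎

The case $d=0$ gives a **zero test**: it decides whether a tree-represented function vanishes identically, and otherwise returns a support string.

*Proof of Theorem 1.* Let $t$ be a $q\times q$ matrix of indeterminates. Form the signatures
$$h(t)=t^{\mathsf T}g\quad(g\in\mathcal G),\qquad h(t)=\operatorname{adj}(t)f\quad(f\in\mathcal F). \tag{3}$$
For invertible $T$, the adjugate is a nonzero multiple of $T^{-1}$, and $\mathscr C$ is closed under scaling. So $T$ is a $\mathscr C$-transformation if and only if it is a zero of every polynomial $E_{h(t)}(\xi)$, where $E$ ranges over the identities defining $\mathscr C$.

By (2) and constructions 1–3, the function $\xi\mapsto E_{h(t)}(\xi)$ has a tree representation over the alphabet $D^k$. If $h$ has width $r$, this representation has width at most $Jr^e$, and its leaf entries have degree at most $eq$. Lemma 8 replaces its values by polynomially many polynomials with the same span, and hence the same common zeros.

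Do this for every $h$ and $E$. Then add the equation $z\det t=1$ and apply Fact 5 in $q^2+1$ variables. ∎

The same proof applies to any class defined by polynomially many efficiently computable identities of the form (2), with $k,e$ bounded and $J$ polynomial.

## 4. Proof of Theorem 2

### The criterion

We recall the criterion from [11–13]. Zero signatures are discarded throughout. Put
$$Z=\tfrac1{\sqrt2}\begin{pmatrix}1&1\\ \mathrm i&-\mathrm i\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\widehat{\mathcal F}=Z^{-1}\mathcal F.$$

The *charge* of $x\in\{0,1\}^n$ is $\chi(x)=2|x|-n$, where $|x|$ is the Hamming weight. A string is *balanced* if its charge is zero. For a pairing (perfect matching) $\pi$ of $[n]$, let
$$U_\pi=\{x:x_i\ne x_j\text{ for all }\{i,j\}\in\pi\}.$$

A set $\mathcal E$ of signatures supported on balanced strings is *EO-tractable* if both of the following hold.

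- **(E1)** For one $\mathscr C\in\{\mathscr A,\mathscr P\}$, we have $g\cdot1_{U_\pi}\in\mathscr C$ for all $g\in\mathcal E$ and all pairings $\pi$.
- **(E2)** For one $\varepsilon\in\{\pm1\}$, all $g\in\mathcal E$ and all $a,b,c\in\operatorname{supp}g$ satisfy $a\oplus b\oplus c\in\operatorname{supp}g$ or $\varepsilon\chi(a\oplus b\oplus c)>0$.

Let $\mathscr W$ be the class of signatures supported on strings of weight at most one. Let $\langle\cdot\rangle$ denote closure under tensor products, with variables in any order. Then $\mathsf{Tract}(\mathcal F)$ holds when at least one of the following does.

1. The support charges in $\widehat{\mathcal F}$ are all nonnegative or all nonpositive, and the restrictions of its members to balanced strings form an EO-tractable set.
2. Each member of $\widehat{\mathcal F}$ is supported on a single weight, and balancing each member by appending variables fixed to 0, or variables fixed to 1, gives an EO-tractable set.
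3. Each member of $\mathcal F$ is a tensor product of signatures of arity at most two.
4. $\widehat{\mathcal F}\subseteq\langle\mathscr W\rangle$ or $X\widehat{\mathcal F}\subseteq\langle\mathscr W\rangle$.
5. $\mathcal F$ is $\mathscr A$-transformable.
6. $\mathcal F$ is $\mathscr P$-transformable.
7. $\mathcal F$ is $\mathscr L$-transformable.

### Eliminating the pairings

**Lemma 9.** Strings $x^1,\dots,x^k$ lie in a common $U_\pi$ if and only if $\bigoplus_{j\in I}x^j$ is balanced for every $I\subseteq[k]$ of odd size.

*Proof.* Let $\nu(p)$ count the columns equal to $p\in\{0,1\}^k$. A suitable pairing must match complementary columns. So one exists exactly when $\nu(p)=\nu(\bar p)$ for all $p$.

The Fourier coefficient at $I$ of $p\mapsto\nu(p)-\nu(\bar p)$ is
$$\big(1-(-1)^{|I|}\big)\sum_{i=1}^n(-1)^{\sum_{j\in I}x^j_i}.$$
These coefficients all vanish exactly under the stated condition. ∎

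Let $\Gamma_k(\xi)$ be the indicator that the $k$ rows of $\xi$ lie in a common $U_\pi$. By Lemma 9, it is a product of $2^{k-1}$ counting conditions. For $k\le4$ it therefore has width at most $(n+1)^8$ on any tree.

**Lemma 10.** EO-tractability is decidable in polynomial time from tree representations.

*Proof.* Let $E$ be (A1), (A2) or (P), with free strings $x^1,\dots,x^k$. The expression $E_g$ has the factor $\prod_jg(x^j)$. Every other argument of $g$ in it is obtained by applying, to all columns, one Boolean operation that commutes with complementation. Such operations preserve $U_\pi$. Hence
$$E_{g\cdot1_{U_\pi}}(\xi)=\begin{cases}E_g(\xi)&\text{if }x^1,\dots,x^k\in U_\pi,\\0&\text{otherwise.}\end{cases}$$
So all the restrictions $g\cdot1_{U_\pi}$ satisfy $E$ if and only if $\Gamma_kE_g\equiv0$. This is one zero test. By Lemmas 6 and 7, these tests decide (E1).

Assume (E1) holds. Suppose $a,b,c\in\operatorname{supp}g$ and $a\oplus b\oplus c$ is balanced. By Lemma 9, the three strings lie in a common $U_\pi$. Signatures in $\mathscr A\cup\mathscr P$ have affine support, so $a\oplus b\oplus c\in\operatorname{supp}g$. Therefore (E2) holds with sign $\varepsilon$ exactly when
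$$g(a)g(b)g(c)\,[\varepsilon\chi(a\oplus b\oplus c)<0]\equiv0$$
for every $g$. These are again zero tests. ∎

### The seven cases

Tree representations of $\widehat{\mathcal F}$ and $X\widehat{\mathcal F}$ are obtained by changing leaves.

*Case 1.* For each sign $\varepsilon$, test whether $f\cdot[\varepsilon\chi<0]\equiv0$ for all $f\in\widehat{\mathcal F}$. Apply Lemma 10 to the functions $f\cdot[\chi=0]$.

*Case 2.* For each $f\in\widehat{\mathcal F}$, find a support string $b$ and test whether $f\cdot[\chi\ne\chi(b)]\equiv0$. Balancing adds at most $n$ leaves. Apply Lemma 10.

*Case 3.* A zero test on $R_{B,b}$ decides whether a given $B$ is a factor set. Check that each variable lies in a factor set of size at most two.

*Case 4.* Given $f\ne0$, let $I$ be the set of $i$ for which $\{i\}$ is not a factor set. For $i\in I$, put
$$B_i=\{i\}\cup\{j\in I:x_ix_jf(x)\equiv0\}.$$
We claim that $f\in\langle\mathscr W\rangle$ if and only if every $B_i$ is a factor set on which all support strings have weight at most one. The sets $B_i$ and this condition can be computed by zero tests.

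If the condition holds, every block of size at least two lies in some $B_i$, so its factor belongs to $\mathscr W$. Unary factors always belong to $\mathscr W$.

Conversely, let $f\in\langle\mathscr W\rangle$. All its irreducible factors belong to $\mathscr W$, so the block of $i\in I$ is contained in $B_i$. Variables in $I$ are nonconstant on the support. So if $i,j\in I$ lie in different blocks, some support string has $x_i=x_j=1$. Thus $B_i$ is exactly the block of $i$, and the condition holds.

*Cases 5–7.* Apply Theorem 1 with $\mathcal G=\{=_2\}$.

This proves Theorem 2. ∎

## 5. Proof of Theorem 3

### Finding a nonzero entry

The oracle for $f$ also lets us evaluate its form at vectors over an explicit number field $L=\mathbb Q(\eta)\supseteq K$. Write the coordinates as rational polynomials in $\eta$, replace $\eta$ by a variable, interpolate, and substitute $\eta$ back. Similarly, interpolation computes any entry of a signature (3) as a polynomial in the four entries of $t$.

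We can thus evaluate the form of any function $\Phi$ built by a bounded number of these operations: applying a matrix to each variable, fixing variables, taking tensor products, taking linear combinations, and changing a single entry. All functions used below have arity at most $n$.

The procedure $\mathrm{Find}(\Phi)$ evaluates the form of $\Phi$ at random vectors with coordinates in $\{1,\dots,R\}$. If the value is zero, it reports $\Phi\equiv0$. By the Schwartz–Zippel lemma, this errs with probability at most $n/R$. Otherwise it replaces the vectors one at a time by unit vectors, keeping the value nonzero, which is possible by linearity. It ends with a support string of $\Phi$.

**Lemma 11.** Let $\mathscr C\in\{\mathscr A,\mathscr P,\mathscr L\}$ and let $h$ have arity $n$. Using $n^{O(1)}$ field operations, entry evaluations and correct calls to Find, one can either conclude that $h\in\mathscr C$ or produce a violated instance of an identity defining $\mathscr C$.

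*Proof.* Accept if $h\equiv0$. Otherwise find $o\in S=\operatorname{supp}h$.

**The class $\mathscr P$.** Maintain a partition of $[n]$ into factor sets, starting with one part. For each part $Y$, fix the variables outside $Y$ to their values in $o$. Set the entries at $o|_Y$ and at its complement to zero, and call Find.

If all these functions vanish, each factor is supported on at most two complementary strings, so $h\in\mathscr P$. Otherwise we obtain $c\in S$ whose agreement set $B$ with $o$ splits some part $Y$. Call Find on $R_{B,o}$. A nonzero entry gives a violation of (P), by Lemma 7. If there is none, $B$ is a factor set, and we split $Y$ accordingly. There are at most $n-1$ splits.

**The class $\mathscr A$.** We first compute the affine hull of $S$. Maintain independent vectors $v_1,\dots,v_r$ with $o+v_j\in S$, and put $V=o+\operatorname{span}(v_j)$. For each $\ell$ in a basis of the linear forms vanishing on all $v_j$, call Find on
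$$\big(1-(-1)^{\ell(x+o)}\big)h(x).$$
A nonzero entry lies in $S\setminus V$ and extends the list. After at most $n$ extensions, $S\subseteq V$.

Next check all instances of (A1) and (A2) whose free strings lie in $\{o,o+v_1,\dots,o+v_r\}$, and return any violation. Suppose there is none. Identity (A1) at $(o,o+v_j,o)$ and identity (A2) at $(o,o+v_j,o+v_j,o+v_k)$ give
$$\Big(\frac{h(o+v_j)}{h(o)}\Big)^4=1,\qquad\Big(\frac{h(o)h(o+v_j+v_k)}{h(o+v_j)h(o+v_k)}\Big)^2=1.$$
So (1) defines $\tilde h\in\mathscr A$ with support $V$ that agrees with $h$ at $o+\sum_{j\in I}v_j$ whenever $|I|\le2$.

From (1), compute constants $\gamma_j$ and linear forms $\ell_j$ such that $\tilde h(x+v_j)=\gamma_j(-1)^{\ell_j(x)}\tilde h(x)$ for all $x$. Call Find on each function
$$h(x+v_j)-\gamma_j(-1)^{\ell_j(x)}h(x).$$
If all of them vanish, then $h=\tilde h$. Otherwise Find returns an $x$ such that $h$ and $\tilde h$ differ at $x$ or at $x+v_j$. Call this point $z$. It lies in $V$, so $z=o+\sum_{j\in I}v_j$ with $|I|\ge3$.

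Choose three indices in $I$. Deleting subsets of them from $I$ gives a cube of eight points. If $h$ and $\tilde h$ differ at a vertex other than $z$, replace $z$ by that vertex and repeat. This decreases $|I|$. Eventually $z$ is the only vertex of its cube where they differ. Take $a$ to be the vertex opposite $z$, and $b,c,d$ its neighbours. Then (A2) holds for $\tilde h$, and the value at $z$ occurs in it linearly with a nonzero coefficient. So (A2) fails for $h$.

**The class $\mathscr L$.** Apply the affine procedure to $h^o$. If it accepts, then $S=o+\operatorname{span}(v_j)$. Apply it also to each $h^{\sigma_j}$, where $\sigma_j=o\oplus v_j$. Any violation found is a violation of (L).

Suppose all these calls accept. Every $\sigma\in S$ can be written over the integers as
$$\sigma=o+\sum_{j\in I}(\sigma_j-o)+2\mu,\qquad\mu\in\mathbb Z^n.$$
On $S$ we then have
$$h^\sigma(x)=h^o(x)\,\mathrm i^{\mu\cdot x}\prod_{j\in I}\frac{h^{\sigma_j}(x)}{h^o(x)}.$$
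Each factor has constant second differences on $S$, so the product does too. Thus $h\in\mathscr L$. ∎

### The algorithm

Maintain a list of polynomials in $K[t]$, initially empty, and repeat these steps.

1. Use Fact 5 to find an invertible common zero $T$ of the list. If there is none, reject.
2. Apply Lemma 11 to every signature $h(T)$ from (3). If all belong to $\mathscr C$, output $T$.
3. Otherwise take one violation $E_{h(T)}(\xi)\ne0$, and append the polynomial $E_{h(t)}(\xi)$.

Every appended polynomial vanishes at all $\mathscr C$-transformations, so both kinds of answer are correct.

The new polynomial is nonzero at $T$, while all earlier ones vanish there. Hence the list stays linearly independent. Its members have degree at most $9n$ in four variables, so there are $O(n^4)$ rounds.

Each appended polynomial is determined by one input signature, an identity and the array $\xi$. Its bit length is therefore $(n\tau)^{O(1)}$, independently of the round. By Fact 5, the same holds for each $T$ and its field of definition.

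For part (b), there are polynomially many calls to Find. A value of $R$ with polynomially many bits makes the total error probability at most $2^{-s}$.

For part (a), implement Find deterministically by tabulating its argument. For an input signature of arity $n'$, each tabulation or oracle call costs $2^{n'}(n\tau)^{O(1)}$. Summing over signatures and rounds gives $N(n\tau)^{O(1)}$. ∎

## 6. Proof of Theorem 4

We use standard facts about stabilizer states. A *Pauli operator* on functions on $\mathbb F_2^m$ is a nonzero multiple of a map $\psi(x)\mapsto(-1)^{\ell(x)}\psi(x+v)$, with $\ell$ linear.

- The Pauli operators act irreducibly. Modulo scalars they form $\mathbb F_2^{2m}$, on which commutation defines a nondegenerate alternating form.
- Every nonzero Boolean affine signature spans the common fixed space of a group of Pauli operators [7].
- Every flattening of a nonzero Boolean affine signature has rank a power of two [8]. A *flattening* is the matrix obtained by dividing the variables into row variables and column variables.

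### Part (a)

Let $D=\mathbb Z_2^m$. A signature in $\mathscr A_D$ of arity $n$ is the same as a Boolean affine signature of arity $mn$. For a family $\mathcal B$ of nonempty subsets of $D$, put
$$\mathcal F_{\mathcal B}=\{=_3\}\cup\{1_B:B\in\mathcal B\}.$$

**Lemma 12.** $\mathcal F_{\mathcal B}$ is $\mathscr A_D$-transformable if and only if some bijection $\lambda:D\to\mathbb F_2^m$ maps every $B\in\mathcal B$ to an affine subspace.

*Proof.* Given $\lambda$, use the corresponding permutation matrix. It preserves $=_2$ and $=_3$, which are affine.

Conversely, let $T$ be a transformation and let $u_j$, for $j\in D$, be the columns of $T^{-1}$. Then $\varphi=\sum_ju_j^{\otimes3}$ and all $\psi_B=\sum_{j\in B}u_j$ are affine. Let $\Sigma$ be a group of Pauli operators $P_1\otimes P_2\otimes P_3$ with fixed space $\mathbb C\varphi$.

Every Pauli operator on $\mathbb C^D$ occurs as some $P_1$, up to a scalar. Otherwise a nonscalar Pauli operator $Q$ commutes with every $P_1$. Then $(Q\otimes I\otimes I)\varphi$ is fixed by $\Sigma$, so it equals $c\varphi$ for some $c$. Since the $u_j\otimes u_j$ are independent, $Qu_j=cu_j$ for all $j$, a contradiction.

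The contractions of $\varphi$ in its third factor form the space $\operatorname{span}\{u_j\otimes u_j\}$. Each $P_1\otimes P_2$ preserves this space, whose rank-one elements are the nonzero multiples of the $u_j\otimes u_j$. So every Pauli operator permutes the lines $\mathbb Cu_j$.

Thus $\mathbb F_2^{2m}$ acts on these $2^m$ lines, and the action is transitive by irreducibility. This identifies the lines with a quotient of $\mathbb F_2^{2m}$, isomorphic to $\mathbb F_2^m$, on which the Pauli operators act by translations. Let $\lambda$ be this identification.

A group of Pauli operators with fixed space $\mathbb C\psi_B$ permutes the lines indexed by $B$. It also fixes the part of the sum $\psi_B$ over each orbit. Hence $B$ is a single orbit, and $\lambda(B)$ is an affine subspace. ∎

We reduce from 3-colourability of a graph $(V,E)$. Take the least $m$ with $2^m\ge4(1+|V|+|E|)$. Partition $D$ into *cells* of size four: a cell $Q_0$, one cell for each vertex, one for each edge, and spare cells.

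In the cell of a vertex $v$, name two elements $p_v,p'_v$. In the cell of an edge $e=uv$, name three elements $p_e,p_{e,u},p_{e,v}$. Let $\mathcal B$ consist of:

- $Q_0$, and $Q_0\cup Q$ for every other cell $Q$;
- $\{p_v,p'_v,p_e,p_{e,v}\}$ for every edge $e$ and each endpoint $v$ of $e$.

Suppose $\lambda$ exists. The first group of sets forces all cells to map to cosets of one two-dimensional subspace $H$. The four points of an affine plane sum to zero, so
$$c(v):=\lambda(p_v)+\lambda(p'_v)=\lambda(p_e)+\lambda(p_{e,v})\in H\setminus\{0\}.$$
Since $p_{e,u}\ne p_{e,v}$, the map $c$ is a proper 3-colouring.

Conversely, given a proper colouring $c$ by the nonzero elements of such an $H$, assign distinct cosets to the cells. Label each cell so that the displayed equations hold. This gives a valid $\lambda$. All truth tables have polynomial size, so Lemma 12 proves (a). ∎

### Part (b)

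It is NP-hard to decide whether a graph $(V,E)$ has a cut of size at least $\kappa$, where $1\le\kappa\le|E|$. We may assume that we are given a partition of $V$ into nonempty independent sets $V_1,V_2,V_3$. Indeed, subdividing every edge twice provides such a partition and raises the maximum cut by exactly $2|E|$.

**Construction.** Identify strings with sets of coordinates. Orient the edges, and create coordinates $(e,0),(e,1)$ for each edge $e$. For $v\in V$ and $s\in\{0,1\}$, let $C_{v,s}$ consist of:

- $(e,s)$ for each edge leaving $v$;
- $(e,1-s)$ for each edge entering $v$;
- $\deg v+1$ new private coordinates.

Put $w=\sum_{v\in V}(2\deg v+1)$, so $w>\kappa$. Create disjoint sets of new coordinates $R_1,R_2,R_3,R_{12},R_{13},R_{23}$ with
$$|R_j|=w-\sum_{v\in V_j}(2\deg v+1),\qquad|R_{jk}|=w-\kappa,$$
and write $R_{kj}=R_{jk}$. For $\{j,k,l\}=\{1,2,3\}$, let $S_j$ consist of the strings
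$$R_j\cup R_{jk}\cup R_{jl}\cup\bigcup_{v\in V_j}C_{v,y_v},\qquad y\in\{0,1\}^{V_j}.$$
All these strings have weight $3w-2\kappa$. Append common constant coordinates to make them balanced.

The $S_j$ are disjoint affine subspaces. Let $g=1_{S_1}+1_{S_2}+1_{S_3}$, with support $S$. For fixed $j$, the sets $C_{v,s}$ with $v\in V_j$ are pairwise disjoint. So $1_{S_j}$ has width two on a tree that reads each $C_{v,0}\cup C_{v,1}$ consecutively.

**EO-tractability of $g$.** There are three kinds of triples of distinct strings $a,b,c\in S$.

1. All three lie in one $S_j$. Then $a\oplus b\oplus c\in S_j$.
2. Exactly two, say $a$ and $b$, lie in one $S_j$. Then $a\oplus b$ is a nonempty disjoint union of sets $C_{v,0}\cup C_{v,1}$. More than half of the coordinates of each such set are private, and these lie outside $c$. So $\chi(a\oplus b\oplus c)>0$.
3. One lies in each $S_j$. Together they specify $y\in\{0,1\}^V$. In their XOR the sets $R_{jk}$ cancel, and two edge coordinates cancel for each cut edge. So the XOR is outside $S$ and has charge $4(\kappa-\operatorname{cut}(y))$.

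Triples of the second kind exist, so (E2) can hold only with $\varepsilon=1$. It holds exactly when every cut has size less than $\kappa$.

In that case, three distinct strings of $S\cap U_\pi$ have balanced XOR, so they lie in one $S_j$. Hence $S\cap U_\pi$ is closed under ternary XOR, and (E1) holds with $\mathscr A$. Thus $\{g\}$ is EO-tractable if and only if the maximum cut is less than $\kappa$.

**Excluding the other cases.** Let $p$ be the symmetric signature $[0,0,0,1,1,0]$, the indicator of weights 3 and 4 on five variables. Put $\mathcal F=\{Zg,Zp\}$.

The signature $p$ is supported on two weights, both of positive charge. So case 2 fails, and case 1 holds exactly when $\{g\}$ is EO-tractable.

The flattening of $p$ into two variables versus three has the rank of
$$\begin{pmatrix}0&0&0&1\\0&0&1&1\\0&1&1&0\end{pmatrix},$$
which is three. Flattening ranks are unchanged by invertible matrices acting on individual variables, and they multiply under tensor products. In cases 3, 4 and 6, every irreducible factor has flattening ranks at most two. In cases 5 and 7, every signature is obtained from an affine one by invertible matrices on individual variables. So in cases 3–7 all flattening ranks are powers of two, and these cases fail.

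Therefore $\mathsf{Tract}(\mathcal F)$ holds if and only if the graph has no cut of size at least $\kappa$. ∎
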